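\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\title{Vertex couplings as limits of singularly scaled potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the operators $H_\eps=-\frac{\D^2}{\D x^2}+\frac{\lambda(\eps)}{\eps^2}Q\big(\frac{x}{\eps}\big)$ on a star graph with Kirchhoff conditions at the vertex. Exner and Manko proved that they converge in the norm-resolvent sense, at the rate $\sqrt\eps$, to a Laplacian whose vertex coupling is determined by the zero-energy resonances of $Q$, and that the scattering matrices converge too. We derive both theorems from one elementary lemma: at the end of the support of the potential, an exact solution satisfies the limiting vertex conditions up to a small error. The argument treats resonances of all orders and non-diagonal potentials at once. It also gives the rate $\eps$ for the scattering matrices.
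\end{abstract}

\section{Introduction}

A quantum graph is specified only after one has chosen how the wave functions are matched at its vertices, and self-adjointness leaves much freedom in this choice \cite{BK}. One way to give a coupling a physical meaning is to obtain it as a limit of potentials concentrating at a Kirchhoff vertex. Potentials of the form $\eps^{-1}Q(x/\eps)$ produce the $\delta$ coupling \cite{Ex96}. For the stronger scaling $\eps^{-2}Q(x/\eps)$, studied on the line by \v{S}eba \cite{Seb}, the edges generically decouple. They remain connected when $Q$ has a zero-energy resonance; see Golovaty and Hryniv \cite{GH10,GH13} for the line and Man'ko \cite{Man} for three edges.

Exner and Manko \cite{EM} settled the case of $n$ edges and an $\eps$-dependent coupling constant. Their resolvent estimate follows the scheme of \cite{GH10,Man}. Starting from a solution of the limit problem, they build an approximate solution of the $\eps$-problem. This requires a corrector solving a boundary value problem subject to solvability conditions, edge-by-edge bounds for it, and a second corrector that removes jumps. Their scattering result has a separate proof, based on the asymptotics of $2n\times2n$ determinants.

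Later work has widened the setting. Cacciapuoti \cite{Cac} treated an arbitrary shrinking compact core with exact scaling, which corresponds to $\lambda(\eps)\equiv1$, by means of Kre\u{\i}n's formula. Borisov \cite{Bor} proved analyticity of resolvents for general operators on graphs with small edges. Golovaty \cite{Gol} recovered the limit operator of \cite{EM} from a theorem that also admits Coulomb singularities; the rate stated in that generality is $\eps^{1/4}$.

Our aim is a simple proof of the two theorems of \cite{EM} in their full strength. We argue in the opposite direction, starting from the exact solution of the $\eps$-problem. Outside the support of the potential it solves the free equation, so self-adjointness alone bounds its value and derivative at the end of the support. Integrating from there towards the vertex, we find that these data almost satisfy the limiting conditions. Outside the support, the solutions of the two problems differ by a single exponential, whose amplitude must therefore be small. Nothing has to be constructed, and no resolvent formula or low-energy expansion is needed. The tools are Gronwall's inequality, integration by parts and the one-dimensional Sobolev inequality.

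The objects we use are known. The description of the limit through a resonant subspace of $\C^n$ is taken from \cite{Gol}; see also \cite{Cac}. The matrices $\Phi$ and $M$ below are the zero-energy Jost solution and, up to normalization, the zero-energy Jost matrix, as in Aktosun, Klaus and Weder \cite{AKW}. For $\lambda(\eps)\equiv1$, convergence of the scattering matrices amounts to the continuity at zero energy proved there. Testing the equation against resonant solutions is also how the solvability conditions arise in \cite{EM}, and a priori bounds on boundary values are used for shrinking edges with bounded potentials in \cite{BLS}. No result of these papers enters our proofs.

Section~\ref{s:prelim} introduces the operators and states Theorems~\ref{thm:op} and~\ref{thm:scat}, which are proved in Sections~\ref{s:op} and~\ref{s:scat}, respectively.

\section{Preliminaries and main results}\label{s:prelim}

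Let $\Gamma$ consist of $n$ halflines joined at $x=0$. We regard functions on $\Gamma$ as maps $[0,\infty)\to\C^n$, so that $L^2(\Gamma)=L^2(0,\infty;\C^n)$, with norm $\|\cdot\|$, and $H^2(\Gamma)=H^2(0,\infty;\C^n)$. The scalar product $\langle\cdot,\cdot\rangle$ of $\C^n$ is linear in the first argument, and $|\cdot|$ denotes the corresponding norm of a vector or a matrix. The Kirchhoff conditions read $K\phi=0$, where
\[
K\phi:=\Big(\phi_1(0)-\phi_2(0),\,\dots,\,\phi_{n-1}(0)-\phi_n(0),\,\sum_{j=1}^n\phi_j'(0)\Big)^{\!\top}.
\]
They are preserved by dilations of the variable, and
\begin{equation}\label{kirch}
\langle\phi'(0),\psi(0)\rangle=0\qquad\text{whenever}\quad K\phi=K\psi=0.
\end{equation}

Let $Q$ be a bounded, measurable, compactly supported function whose values are real symmetric $n\times n$ matrices, not necessarily diagonal. Without loss of generality its support lies in $[0,1]$, see Remark~\ref{rems}(b). Let $\lambda(\cdot)$ be a real function such that, for some $\lambda\in\R$ and $\eps_0\in(0,1]$,
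\begin{equation}\label{lambda}
|\lambda(\eps)-1-\eps\lambda|\le \mathrm{const}\cdot\eps^2,\qquad 0<\eps\le\eps_0.
\end{equation}
The analyticity assumed in \cite{EM} will not be needed. The operators
\[
H_\eps:=-\frac{\D^2}{\D x^2}+\frac{\lambda(\eps)}{\eps^2}\,Q\Big(\frac x\eps\Big),\qquad
\dom H_\eps:=\{\phi\in H^2(\Gamma):K\phi=0\},
\]
are self-adjoint, being bounded symmetric perturbations of the Kirchhoff Laplacian $S_0$.

Let $\Phi$ be the real $n\times n$ matrix solution of
\[
\Phi''=Q\Phi,\qquad \Phi(t)=I\quad\text{for } t\ge1.
\]
A bounded solution of $\psi''=Q\psi$ is constant on $[1,\infty)$, so the bounded solutions are exactly the functions $\Phi c$ with $c\in\C^n$. Those satisfying the Kirchhoff conditions are called \emph{resonant}. Define real $n\times n$ matrices $M$, $A$ and a subspace $\cR\subset\C^n$ by
\[
Mc:=K(\Phi c),\qquad A:=\int_0^1\Phi^\top Q\,\Phi\,\D t,\qquad \cR:=\ker M.
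\]
Then $A$ is symmetric, $\Phi c$ is resonant if and only if $c\in\cR$, and $m:=\dim\cR$ is the order of the zero-energy resonance. The \emph{limit operator} $H$ acts by $H\phi=-\phi''$ on those $\phi\in H^2(\Gamma)$ for which
\begin{equation}\label{mc}
\phi(0)\in\cR,\qquad \phi'(0)-\lambda A\phi(0)\in\cR^\perp.
\end{equation}

Let $P$ be the orthogonal projection onto $\cR$, let $P^\perp:=I-P$, and put
\[
B_x\phi:=P^\perp\phi(x)+P\big(\phi'(x)-\lambda A\phi(x)\big).
\]
The two summands are orthogonal, so \eqref{mc} is equivalent to $B_0\phi=0$. On exponentials,
\begin{equation}\label{D}
B_x\big(\e^{\ii k\,\cdot}c\big)=\e^{\ii kx}D(k)c,\qquad D(k):=P^\perp+P(\ii k-\lambda A).
\end{equation}

\begin{lem}\label{lem:D}
The matrix $D(k)$ is invertible if $\Re k\ne0$, and $H$ is self-adjoint.
\end{lem}

\begin{proof}
If $D(k)c=0$, then $c\in\cR$ and $\ii k|c|^2=\lambda\langle Ac,c\rangle\in\R$, whence $c=0$.

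For $\phi,\chi\in\dom H$ we have $\langle\phi'(0),\chi(0)\rangle=\lambda\langle A\phi(0),\chi(0)\rangle=\langle\phi(0),\chi'(0)\rangle$, so $H$ is symmetric. Let $\zeta=k^2\notin\R$ with $\Im k>0$, and let $f\in L^2(\Gamma)$. Convolving $f$ with $\frac{\ii}{2k}\e^{\ii k|x|}$ gives a solution $v\in H^2(\Gamma)$ of $-v''-\zeta v=f$. Then $v-\e^{\ii kx}D(k)^{-1}B_0v$ solves the same equation and belongs to $\dom H$. Thus $H-\zeta$ is onto for every nonreal $\zeta$.
\end{proof}

\begin{rems}\label{rems}
(a) Our $H$ is the limit operator of \cite{EM}. Indeed, by Gaussian elimination and after renumbering the edges, $\cR$ has a real basis $c_i=e_i+\sum_{j>m}\theta_{ij}e_j$, $i\le m$, where $e_1,\dots,e_n$ is the standard basis. The functions $\psi_i=\Phi c_i$ are the normalized resonant solutions of \cite{EM}, and $q_{ij}:=\int_0^1\langle Q\psi_j,\psi_i\rangle\,\D t=\langle Ac_j,c_i\rangle$. The first condition in \eqref{mc} says that $\phi(0)=\sum_{i\le m}\phi_i(0)c_i$, and the second can be tested against each $c_i$. This gives
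\begin{align*}
\phi_j(0)&=\sum_{i\le m}\theta_{ij}\phi_i(0), && j>m,\\
\phi_i'(0)+\sum_{j>m}\theta_{ij}\phi_j'(0)&=\lambda\sum_{j\le m}q_{ij}\phi_j(0), && i\le m,
\end{align*}
which are the matching conditions of that paper. For $m=0$ they are the Dirichlet conditions.

\smallskip\noindent
(b) If $Q$ is supported in $[0,\ell]$, we use the profile $\ell^2Q(\ell\,\cdot)$ and the parameter $\ell\eps$, which describe the same operators. This leaves $\cR$ unchanged and replaces $\lambda$ and $A$ by $\lambda/\ell$ and $\ell A$, so \eqref{mc} is not affected.
\end{rems}

The main result is the resolvent estimate of Exner and Manko.

\begin{thm}\label{thm:op}
For every $\zeta\in\C\setminus\R$ there is a constant $C$ such that
\[
\big\|(H_\eps-\zeta)^{-1}-(H-\zeta)^{-1}\big\|_{\mathcal B(L^2(\Gamma))}\le C\sqrt\eps,\qquad \eps\in(0,1].
\]
\end{thm}

For $k>0$, a generalized eigenfunction of $H_\eps$ or $H$ at the energy $k^2$ has the form
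\begin{equation}\label{wave}
\e^{-\ii kx}a+\e^{\ii kx}b,\qquad a,b\in\C^n,
\end{equation}
outside the support of the potential. The on-shell scattering matrices $\cS_\eps(k)$ and $\cS(k)$ are the corresponding maps $a\mapsto b$. Their entries are the reflection and transmission amplitudes considered in \cite{EM}. Normalizing them so that $S_0$ has the identity as its scattering matrix would multiply both by the same unitary matrix, with no effect on the next statement.

\begin{thm}\label{thm:scat}
For every $k>0$ there is a constant $C$ such that
\[
|\cS_\eps(k)-\cS(k)|\le C\eps,\qquad \eps\in(0,1].
\]
\end{thm}

Below, $C$ denotes constants that depend only on $Q$, $\lambda(\cdot)$ and the spectral parameter. They may change from line to line.

\section{The operator convergence}\label{s:op}

Both theorems rest on the following local statement.

\begin{lem}\label{lem:main}
Let $\zeta\in\C$ and $0<\eps\le\eps_0$. Suppose that $u\in H^2(0,\eps;\C^n)$ satisfies $Ku=0$ and
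\[
-u''+\frac{\lambda(\eps)}{\eps^2}\,Q\Big(\frac x\eps\Big)u-\zeta u=f\qquad\text{on }(0,\eps).
\]
Put $F:=\int_0^\eps|f|\,\D x$ and $N:=|u(\eps)|+|u'(\eps)|+F$. Then
\begin{align}
|u(\eps t)-\Phi(t)u(\eps)|&\le C\eps N,\qquad 0\le t\le1,\label{inner}\\
|B_\eps u|&\le C(\eps N+F).\label{defect}
\end{align}
\end{lem}

\begin{proof}
The function $w(t):=u(\eps t)$ satisfies $Kw=0$ and
\[
w''-Qw=Vw-g,\qquad V:=(\lambda(\eps)-1)Q-\eps^2\zeta,\qquad g(t):=\eps^2f(\eps t).
\]
Here $\int_0^1|g|\,\D t=\eps F$, while $|V|\le C\eps$ and $|V-\eps\lambda Q|\le C\eps^2$ by \eqref{lambda}. Set $\varphi:=\Phi u(\eps)$ and $r:=w-\varphi$. Then $|\varphi|\le CN$ and
\[
r''=(Q+V)r+V\varphi-g,\qquad r(1)=0,\qquad r'(1)=\eps u'(\eps).
\]
Integrating from $t$ to $1$, we see that $\rho:=|r|+|r'|$ obeys $\rho(t)\le C\eps N+C\int_t^1\rho\,\D s$. By Gronwall's inequality $\rho\le C\eps N$ on $[0,1]$, which proves \eqref{inner}.

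We now estimate the two components of $B_\eps u$. Since $Kw=0$, we have $Mu(\eps)=K\varphi=-Kr$. The fixed matrix $M$ vanishes on $\cR$ and is injective on $\cR^\perp$, hence
\[
|P^\perp u(\eps)|\le C|Mu(\eps)|\le C\rho(0)\le C\eps N.
\]
Next, take a unit vector $c\in\cR$ and integrate by parts against the resonant solution $\psi=\Phi c$. The boundary terms at $0$ vanish by \eqref{kirch}, while $\psi(1)=c$ and $\psi'(1)=0$. Therefore
\[
\eps\langle u'(\eps),c\rangle=\int_0^1\langle w''-Qw,\psi\rangle\,\D t
=\int_0^1\big\langle\eps\lambda Q\varphi+(V-\eps\lambda Q)\varphi+Vr-g,\,\psi\big\rangle\,\D t.
\]
The first term on the right contributes $\eps\lambda\langle Au(\eps),c\rangle$. The next two contribute at most $C\eps^2N$ in modulus, and the last at most $C\eps F$. Dividing by $\eps$ and using that $c$ is arbitrary, we get $|P(u'(\eps)-\lambda Au(\eps))|\le C(\eps N+F)$. This completes the proof of \eqref{defect}.
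\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
Both resolvents have norm at most $|\Im\zeta|^{-1}$, so it suffices to consider $\eps\le\eps_0$. Write $\zeta=k^2$ with $\Im k>0$; then $\Re k\ne0$. For $\|f\|=1$ let
\[
u:=(H_\eps-\zeta)^{-1}f,\qquad y:=(H-\zeta)^{-1}f.
\]
The equation $v''=-\zeta v-f$ is satisfied by $u$ on $(\eps,\infty)$ and by $y$ on $(0,\infty)$. On these intervals, the two functions and their second derivatives thus have $L^2$ norms at most $C$. The Sobolev inequality
\[
|v(x)|+|v'(x)|\le C\big(\|v\|_{L^2(x,x+1)}+\|v''\|_{L^2(x,x+1)}\big)
\]
then yields $|u(\eps)|+|u'(\eps)|\le C$ and $|y|+|y'|\le C$ on $[0,\infty)$. Moreover, $F\le\sqrt\eps$ by the Cauchy--Schwarz inequality, so Lemma~\ref{lem:main} applies to $u$ with $N\le C$.

On $(0,\eps)$ we have $|u|\le C$ by \eqref{inner}, and also $|y|\le C$. Hence $\|u-y\|_{L^2(0,\eps)}\le C\sqrt\eps$.

On $(\eps,\infty)$ the difference $u-y$ is a square integrable solution of $v''=-k^2v$, so it equals $\e^{\ii k(x-\eps)}d$ for some $d\in\C^n$. By \eqref{D},
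\[
D(k)d=B_\eps u-B_\eps y.
\]
Now $|B_\eps u|\le C\sqrt\eps$ by \eqref{defect}, and since $B_0y=0$,
\[
|B_\eps y|=|B_\eps y-B_0y|\le C\int_0^\eps\big(|y'|+|y''|\big)\,\D x\le C\sqrt\eps.
\]
Lemma~\ref{lem:D} gives $|d|\le C\sqrt\eps$, and so $\|u-y\|_{L^2(\eps,\infty)}=(2\Im k)^{-1/2}|d|\le C\sqrt\eps$.
\end{proof}

The same argument shows that the rate cannot be improved if some resonant solution $\psi=\Phi c$ is non-constant. Fix $y\in\dom H$ with $y(0)=c$ and take $f=(H-\zeta)y$. Then $u(\eps)=y(\eps)+d\to c$, so \eqref{inner} gives $u(\eps t)\to\psi(t)$ uniformly on $[0,1]$, whereas $y(\eps t)\to c$. Consequently
\[
\eps^{-1}\|u-y\|^2_{L^2(0,\eps)}\to\int_0^1|\psi-c|^2\,\D t>0\qquad\text{as }\eps\to0.
\]

\section{Convergence of scattering matrices}\label{s:scat}

Fix $k>0$. We first check that the two scattering matrices are well defined. The function \eqref{wave} satisfies \eqref{mc} exactly when $D(-k)a+D(k)b=0$, so by Lemma~\ref{lem:D}
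\begin{equation}\label{S}
\cS(k)=-D(k)^{-1}D(-k).
\end{equation}
The solutions of $-u''+\eps^{-2}\lambda(\eps)Q(x/\eps)u=k^2u$ with $Ku=0$ form a space of dimension $n$, and each has the form \eqref{wave} for $x\ge\eps$. The current $\Im\langle u',u\rangle$ is constant because $Q$ is real and symmetric. It vanishes at $0$ by \eqref{kirch} and equals $k(|b|^2-|a|^2)$ for $x\ge\eps$, so $|b|=|a|$. In particular $a=0$ forces $u=0$. Thus every $a\in\C^n$ occurs for exactly one solution, and $\cS_\eps(k)$ is well defined and unitary.

\begin{proof}[Proof of Theorem~\ref{thm:scat}]
By unitarity we may assume that $\eps\le\eps_0$. Let $u$ be the solution with incoming amplitude $a$, where $|a|=1$. Lemma~\ref{lem:main} applies with $\zeta=k^2$, $F=0$ and $N\le2(1+k)$, and gives $|B_\eps u|\le C\eps$. On the other hand, by \eqref{D} and \eqref{S},
\[
B_\eps u=\e^{-\ii k\eps}D(-k)a+\e^{\ii k\eps}D(k)\cS_\eps(k)a
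=\e^{\ii k\eps}D(k)\big(\cS_\eps(k)-\e^{-2\ii k\eps}\cS(k)\big)a.
\]
As $D(k)$ is invertible and $|\e^{-2\ii k\eps}-1|\le2k\eps$, the claim follows.
\end{proof}

Finally, the low- and high-energy behavior found in \cite{EM} can be read off from \eqref{S}. Let $A_\cR$ be the restriction of $PA$ to $\cR$. With respect to $\C^n=\cR\oplus\cR^\perp$,
\[
\cS(k)=(\ii k+\lambda A_\cR)(\ii k-\lambda A_\cR)^{-1}\oplus(-I).
\]
For $\lambda=0$ this is the constant matrix $2P-I$, which is also the limit as $k\to\infty$ for every $\lambda$. For $c\in\cR$, integration by parts gives $\langle Ac,c\rangle=-\int_0^1|\Phi'c|^2\,\D t$. Hence $A_\cR$ is negative definite unless there is a nonzero constant resonant solution, that is, unless $Q\,(1,\dots,1)^\top=0$ almost everywhere. For a diagonal potential this exception means $Q=0$. In all other cases $\lambda\ne0$ implies $\cS(k)\to-I$ as $k\to0$, so the vertex becomes totally reflecting at low energy.

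\end{document}
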